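\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,stmaryrd,mathrsfs}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ass}{Assumption}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\tn}[1]{{\interleave #1\interleave}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Sharp Range of Weights in the Dirichlet Problem for Backward Parabolic Stochastic Partial Differential Equations}
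\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Dirichlet problem for super-parabolic backward stochastic partial differential equations with random coefficients in weighted Sobolev spaces, for every spatial exponent $1<r<\infty$ and every moment $s\ge2$. The leading coefficients need only be uniformly continuous in space. The power $\mu$ of the distance to the boundary may be any number with $|\mu-1+1/r|<\pi/(2\arccos(-\rho))$, where $\rho$ measures the noise normal to the boundary. Both endpoints fail, and the statement is false for $s<2$.
\end{abstract}

{\bf Abbreviated Title.} Sharp weights for BSPDEs

\section{Introduction}

Let $\cD\subset\R^d$ be a domain and $W$ a $d_1$-dimensional Wiener process. We study the backward stochastic partial differential equation (BSPDE)
\begin{equation}\label{eq}
dp=-\big[a^{ij}D_{ij}p+b^iD_ip-cp+\sigma^{ik}D_iq^k+\nu^kq^k+F\big]dt+q^kdW^k_t
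\end{equation}
in $[0,T]\times\cD$, under the conditions
\begin{equation}\label{bc}
p(t,\cdot)=0\ \text{ on }\partial\cD,\qquad p(T,\cdot)=\phi .
\end{equation}
The coefficients and the data are random, and the unknown is the adapted pair $(p,q)$. Such equations serve as adjoint equations in the control of stochastic PDEs (Zhou \cite{Zh}) and as linear models of stochastic Bellman equations (Peng \cite{Pe}).

Write $\psi$ for the distance to $\partial\cD$, truncated at $1$. Adapting Krylov's theory of forward equations \cite{Kr94}, Du and Tang \cite[Theorem 2.3]{DT09} estimated $\psi D^2p$ and $\psi Dq$ by $\psi F$ in $L^2$, each further derivative costing one more factor $\psi$. For $n$ further derivatives they required a $C^{n+2}$ boundary. They also required Lipschitz $a,\sigma$ and bounded $c,\nu$, asked whether this could be relaxed, and pointed to $L^p$ theory with $p\ge2$ as a challenge. In \cite{DT12} they obtained the estimate with $\psi^0$ in place of $\psi^1$, for $C^2$ domains and uniformly continuous $a,\sigma$; see also Dokuchaev \cite{Do}. More is known when there is no boundary: there are the $L^p$ theory of Du--Qiu--Tang \cite{DQT} and the Schauder theories of Tang--Wei \cite{TW} and Li--Tang--Ye \cite{LTY}.

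Two other lines of work concern the weights themselves. For deterministic equations with coefficients measurable in time, Kozlov--Nazarov \cite{KN} proved the $L^r$ estimate with weight $\psi^\mu$ for $-1/r<\mu<2-1/r$. For forward stochastic equations, weighted theories are due to Krylov--Lototsky \cite{KL} and Kim \cite{Ki}, among others. Ledger \cite{Le}, building on \cite{BHHJR}, found the optimal mean square decay at the boundary for the homogeneous forward equation with constant coefficients on a half line. It is governed by Brownian motion in a wedge.

Here we determine which weights $\psi^\mu$ are admissible for \eqref{eq}. We use the norms $L^r(\cD;L^s(\Omega;L^2(0,T)))$ with $1<r<\infty$ and $2\le s<\infty$. Let $\rho$ be the supremum of $|\sigma^*\mathbf n|^2/(2a\mathbf n\cdot\mathbf n)$ on the boundary, $\mathbf n$ being the normal. The answer is
\[
\Big|\mu-1+\frac1r\Big|<\frac{\pi}{2\arccos(-\rho)} .
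\]
For $r=2$ this interval always contains a neighbourhood of $[0,1]$, and it shrinks to $[0,1]$ as $\rho\uparrow1$. Thus \cite{DT12} and \cite{DT09} treat the two ends of the range that is common to all equations. For $\mu=1$, $r=s=2$ we obtain the theorem of \cite{DT09} in $C^1$ domains, with uniformly continuous $a,\sigma$ and unbounded $b,c,\nu$. This answers the question in \cite[Remark 7.1]{DT09}. For $s<2$ and $\rho>0$ we show that part of the interval is lost. We do not determine the exact range in that case.

The main step is the construction of an equivalent scalar product on a weighted $L^2$ space of the half line, in which the adjoint equation is coercive for all random coefficients at once. We then pass from $L^2$ to general $r,s$ by combining the Garsia--Neveu argument \cite{Ga} with operator-valued Fourier multipliers. Norms with the time integral innermost come from van Neerven--Veraar--Weis \cite{NVW}; for backward equations see \cite{LN,TW}. Conditional energy estimates are also central in \cite{LTY}. The proof of sharpness uses the wedge of \cite{BHHJR,Le}.

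Section 2 states the results. Sections 3 and 4 treat the half line, Section 5 the whole space and Section 6 the half space. The two main theorems are proved in Sections 7 and 8.

\section{Main results}

Let $\{\mathscr F_t\}_{t\ge0}$ be the augmented filtration of $W$ on a complete probability space, and $\mathscr P$ its predictable $\sigma$-algebra. Repeated indices are summed, $D^k$ denotes the array of derivatives of order $k$ in $x$, and $r',s'$ are the conjugate exponents of $r,s$. We abbreviate
\[
\cA(p,q)=a^{ij}D_{ij}p+\sigma^{ik}D_iq^k,\qquad \psi(x)=1\wedge\operatorname{dist}(x,\partial\cD).
\]
Let $\cH^s$ be the space of predictable processes with finite norm $|g|_s=\big(E(\int_0^T|g|^2dt)^{s/2}\big)^{1/s}$. For fixed $r,s$ put
\[
\|g\|_\mu=\Big(\int_\cD\psi^{\mu r}\,|g(\cdot,x)|_s^r\,dx\Big)^{1/r},\qquad
\|g\|_{n,\mu}=\sum_{k\le n}\|D^kg\|_{\mu+k}.
\]
For $\mathscr F_T\times B(\cD)$-measurable $\phi$, the norm $[\phi]_{n,\mu}$ is defined in the same way with $L^s(\Omega)$ in place of $\cH^s$.

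\begin{defn}
Let $p,q,f$ be locally integrable functions of $x$ with values in $\cH^s$, and $\phi$ one with values in $L^s(\Omega,\mathscr F_T)$. We call $(p,q)$ an \emph{It\^o pair} with drift $f$ and terminal value $\phi$ if, for a.e.\ $x$,
\[
p(t,x)=\phi(x)+\int_t^Tf(u,x)\,du-\int_t^Tq^k(u,x)\,dW_u^k .
\]
It solves \eqref{eq} if $f$ equals the bracket in \eqref{eq}.
\end{defn}

The map $(f(x),\phi(x))\mapsto(p(x),q(x))$ is bounded, linear and independent of $x$. Hence It\^o pairs may be cut off, mollified and composed with changes of the variable $x$.

Fix $\kappa,R_0\in(0,1)$, $K>1$, $\beta\in[0,1)$, an integer $n\ge0$, and a bounded nondecreasing function $\varpi$ with $\varpi(0+)=0$.

\begin{ass}\label{a1}
The coefficients are real and $\mathscr P\times B(\cD)$-measurable, $a$ is symmetric, and $\kappa I+\sigma\sigma^*\le2a\le\kappa^{-1}I$.
\end{ass}

\begin{ass}\label{a2}
For each $z\in\partial\cD$ there are orthonormal coordinates $(x^1,y)$ with origin $z$ in which $\cD\cap B_{R_0}=\{x^1>h(y)\}\cap B_{R_0}$, where $h(0)=0$, $Dh(0)=0$ and
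\[
|Dh(y)-Dh(y')|\le\varpi(|y-y'|)\,|y-y'|^\beta .
\]
\end{ass}

\begin{ass}\label{a3}
For every $(\omega,t)$, the functions $a,\sigma$ have modulus of continuity $\varpi$ in $x$, and
\[
\psi^{1-\beta}|b|+\psi^{2-\beta}|c|+\psi|\nu|\le\varpi(\psi).
\]
\end{ass}

\begin{ass}\label{a4}
For $1\le k\le n$,
\[
\psi^k\big(|D^ka|+|D^k\sigma|+\psi^{1-\beta}|D^kb|+\psi^{2-\beta}|D^kc|+\psi|D^k\nu|\big)\le K .
\]
\end{ass}

The domain may be unbounded. The assumptions become weaker as $\beta$ decreases, and every bounded $C^1$ domain satisfies Assumption \ref{a2} with $\beta=0$. With $\mathbf n$ the unit normal, define
\[
\rho=\sup_{\omega,\,t,\,x\in\partial\cD}\frac{|\sigma^*\mathbf n|^2}{2a\mathbf n\cdot\mathbf n}\in[0,1-\kappa^2],\qquad
\Lambda(\rho)=\frac{\pi}{2\arccos(-\rho)}\in\Big(\frac12,1\Big].
\]
Throughout the paper
\[
\theta=\mu-1+\frac1r .
\]

\begin{thm}\label{main}
Let Assumptions \ref{a1}--\ref{a4} hold, and let $1<r<\infty$, $2\le s<\infty$, $0<\theta+\beta<1$ and
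\begin{equation}\label{range}
|\theta|<\Lambda(\rho).
\end{equation}
Suppose that $M:=\|F\|_{n,\mu}+[\phi]_{n+1,\mu-1}<\infty$. Then \eqref{eq} has exactly one solution with terminal value $\phi$ for which $\|D^2p\|_\mu+\|q\|_{1,\mu-1}+\|p\|_{1,\mu+\beta-2}$ is finite. It satisfies
\begin{equation}\label{est}
\|D^2p\|_{n,\mu}+\|q\|_{n+1,\mu-1}+\|p\|_{1,\mu+\beta-2}\le CM .
\end{equation}
If $r=s$, then for $k\le n+1$ we also have $\psi^{\mu-1+k}D^kp\in C([0,T],L^r(\cD))$ a.s., and
\begin{equation}\label{sup}
E\sup_{t\le T}\|\psi^{\mu-1+k}D^kp(t)\|^r_{L^r(\cD)}\le CM^r .
\end{equation}
Here $C$ depends only on $d,d_1,n,r,s,\mu,\beta,\rho,\kappa,K,R_0,\varpi$ and $T$.
\end{thm}

Since $\theta+\beta<1$, finiteness of $\|p\|_{1,\mu+\beta-2}$ forces $p$ to have zero trace. This is how \eqref{bc} is understood. If $\theta>0$ one may take $\beta=0$. In particular the choice $r=s=2$, $\mu=1$, $\beta=0$ is always allowed, and we call the corresponding solution the \emph{$L^2$ solution}. For this choice \eqref{est} and \eqref{sup} are the estimates of \cite[Theorem 2.3]{DT09}. The choice $r=s=2$, $\mu=0$, $\beta>1/2$ contains \cite[Theorem 3.1]{DT12}.

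A random field is called \emph{elementary} if it is a finite sum of products of a bounded predictable process and a function in $C_0^\infty(\cD)$.

\begin{thm}\label{sharp}
Let Assumptions \ref{a1}--\ref{a3} hold with $\beta=0$. Suppose that at some $z\in\partial\cD$ the matrices $a,\sigma$ do not depend on $(\omega,t)$, and let $\rho_z$ be the value of $|\sigma^*\mathbf n|^2/(2a\mathbf n\cdot\mathbf n)$ at $z$. Let $1<r,s<\infty$, $\mu\in\R$ and $n\ge0$. Suppose that the $L^2$ solution with $\phi=0$ satisfies
\begin{equation}\label{hyp}
\|q\|_{\mu-1}\le C\|F\|_{n,\mu}\quad\text{for all elementary }F .
\end{equation}
\begin{enumerate}
\item[\rm(i)] If $s\ge2$, then $|\theta|<\Lambda(\rho_z)$.
\item[\rm(ii)] If $s<2$, then $\theta\ge-1+\frac2s(1-\Lambda(\rho_z))$. This bound exceeds $-\Lambda(\rho_z)$ when $\rho_z>0$.
\end{enumerate}
\end{thm}

\begin{rmk}
Let $\cD$ be bounded. By H\"older's inequality, any two of the solution classes in Theorem \ref{main} contain a third one, with larger $r,s$ and smaller $\theta$. So for elementary $F$ and $\phi=0$ all these solutions equal the $L^2$ solution. If $a,\sigma$ depend only on $x$, the supremum $\rho$ is attained. In that case \eqref{range} is necessary as well as sufficient for \eqref{est}, for each individual equation and domain.
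\end{rmk}

\begin{rmk}
Let $\cD$ be bounded and $C^2$, and let $b,c,\nu$ be bounded. Taking $\mu=0$ gives unweighted $W^{2,r}$ estimates whenever $1-1/r<\Lambda(\rho)$, and so always for some $r>2$. If $\phi=0$ and $F\in L^\infty(\cD;\cH^s)$, then taking $r$ large and using Morrey's lemma gives $Dp,q\in C^\delta(\bar\cD;\cH^s)$ for all $\delta<\Lambda(\rho)$.
\end{rmk}

\begin{rmk}
The exponent $2$ in time cannot be raised in the estimate of $q$. For any $z\in L^2(0,T)$ and $\eta\in C_0^\infty(\cD)$, the pair $p=\eta\int_0^tz\,dW$, $q=\eta z$ solves an equation with $a=I$, $\sigma=0$ whose data are integrable to every power.
\end{rmk}

We record three standard facts. First, Hardy's inequality
\[
\|x^\gamma v\|_{L^r(\R_+)}\le|\gamma+1/r|^{-1}\|x^{\gamma+1}v'\|_{L^r(\R_+)}
\]
holds for Banach space valued $v$ if $\gamma+1/r<0$ and $v(0+)=0$, or if $\gamma+1/r>0$ and $v(\infty)=0$. Second, Assumption \ref{a1} gives
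\begin{equation}\label{coer}
2aP\cdot\bar P-2|\sigma^*P||z|+|z|^2\ge c(\kappa)(|P|^2+|z|^2),\qquad P\in\mathbb C^d,\ z\in\mathbb C^{d_1}.
\end{equation}
Third, let $\bH^0,\bH^1_0,\bH^{-1}$ be the spaces of square integrable predictable processes with values in $L^2,H^1_0,H^{-1}$. If the coefficients are bounded and independent of $x$, $F\in\bH^{-1}$ and $\phi=0$, then there is a unique \emph{weak solution} $(p,q)\in\bH_0^1\times\bH^0$. It depends continuously on $F$, and It\^o's formula applies to $\|p\|_{L^2}^2$; see \cite[Lemmas 2.1 and 2.2]{DT09}. The same variational theory covers complex equations.

\section{The equation on the half line}

Let $L_\mu=L^2(\R_+,x^{2\mu}dx)$. Let $\bL_\mu$ be the space of square integrable predictable $L_\mu$-valued processes, with norm $\tn{\cdot}_\mu$. Consider
\begin{equation}\label{1d}
dp=-[ap_{xx}+\sigma\cdot q_x+F]dt+q\,dW_t,\qquad p(t,0)=0,\quad p(T,\cdot)=0 .
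\end{equation}
Here $a,\sigma$ are predictable and independent of $x$, with $\kappa\le2a\le\kappa^{-1}$ and $|\sigma|^2\le2\rho a$, $\rho<1$.

\begin{thm}\label{t1d}
Let $\mu=0$, or $\mu=\frac12+\vt$ with $\frac12<|\vt|<\Lambda(\rho)$. For $F\in\bL_0\cap\bL_\mu$ the weak solution of \eqref{1d} satisfies
\begin{equation}\label{e1d}
\tn{p_{xx}}_\mu+\tn{q_x}_\mu+\tn{q/x}_\mu\le C(\kappa,\rho,\mu)\tn{F}_\mu .
\end{equation}
\end{thm}

Denote by $\cS$ the real odd Schwartz functions, restricted to $\R_+$. The proof rests on the next lemma, which is proved in Section 4.

\begin{lem}\label{key}
Let $\mu=\frac12+\vt$ with $\frac12<|\vt|<\Lambda(\rho)$. There are a number $\rho_1>\rho$ and a scalar product $V$ on $L_{1-\mu}$, equivalent to the usual one, such that
\[
-V(u,u_{xx})\ge\rho_1V(u_x,u_x)\qquad\text{for all }u\in\cS .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{t1d}]
For elementary $G$ let $(p,q)$ solve \eqref{1d} with $\sigma\cdot q_x+F$ replaced by $G$. By odd reflection and the energy estimates for derivatives with polynomial weights, $p$ and $q$ take values in $\cS$, and all their seminorms are square integrable. This justifies the computations below. In Steps 1 and 2 we prove \eqref{e1d} for such pairs, with $F:=G-\sigma\cdot q_x$.

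\medskip\emph{Step 1. The estimate of $q/x$ for $\mu\ne0$.}
For elementary $\R^{d_1}$-valued $g$, let $u$ solve
\[
du=au_{xx}dt+g\,dW_t,\qquad u(t,0)=0,\quad u(0,\cdot)=0 .
\]
It too takes values in $\cS$. It\^o's formula for $V(u,u)$ and Lemma \ref{key} give
\[
E\int_0^T2a\rho_1V(u_x,u_x)\,dt\le E\int_0^TV(g,g)\,dt .
\]
Hence $\mathcal Tg:=\sigma u_x$ extends to an operator on $\bL_{1-\mu}$ whose norm, computed with $V$, is at most $(\rho/\rho_1)^{1/2}<1$. Also $\tn{u}_{-\mu}\le C\tn{g}_{1-\mu}$ by Hardy's inequality. It\^o's formula for $\int up\,dx$ gives $E\iint g\cdot q=E\iint uG$, that is,
\[
E\iint(g+\mathcal Tg)\cdot q\,dxdt=E\iint uF\,dxdt\le C\tn{g}_{1-\mu}\tn{F}_\mu .
\]
Since $I+\mathcal T$ is invertible and elementary $g$ are dense,
\begin{equation}\label{q0}
\tn{q/x}_\mu\le C\tn{F}_\mu .
\end{equation}

\emph{Step 2. The leading terms.}
Put $\gamma=2\mu\in(-1,3)$. In this step $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L_\mu$. Let
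\[
Av=x(v/x)_x,\qquad w=(p/x)_x,\qquad z=p_{xx}+\gamma w .
\]
Since $p_{xx}=xw_x+2w$, integration by parts gives, for $v\in\cS$,
\[
(Ap,Av)=-(z,v),\qquad(p_{xx},w)=\tfrac{3-\gamma}2\|w\|^2,\qquad\|Av\|^2=\|v_x\|^2+\gamma\|v/x\|^2 .
\]
The second identity implies $\|w\|\le\frac2{3-\gamma}\|p_{xx}\|$ and
\[
Z^2:=(z,p_{xx})=\|p_{xx}\|^2+\tfrac{\gamma(3-\gamma)}2\|w\|^2\ge\tfrac12\|p_{xx}\|^2 .
\]
It\^o's formula for $\|Ap\|^2$ yields
\begin{equation}\label{ito}
E\int_0^T\big[2aZ^2+2(z,G)+\|Aq\|^2\big]dt\le0 .
\end{equation}
By Hardy's inequality $\|q/x\|+\|q_x\|\le C\|Aq\|$. Therefore
\begin{equation}\label{heat}
\tn{p_{xx}}_\mu+\tn{q_x}_\mu+\tn{q/x}_\mu\le C\tn{G}_\mu .
\end{equation}

Next we claim that
\begin{equation}\label{cross}
|(z,v_x)|\le Z\|v_x\|+C|\gamma|\,\|p_{xx}\|\,\|v/x\|,\qquad v\in\cS .
\end{equation}
If $\gamma\le0$, this follows from $\|z\|^2=\|p_{xx}\|^2+3\gamma\|w\|^2\le Z^2$. If $\gamma>0$, it follows from $\|p_{xx}\|\le Z$ and $(w,v_x)=-(p_{xx}+(\gamma-2)w,v/x)$.

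Insert $G=\sigma\cdot q_x+F$ in \eqref{ito}, and use \eqref{cross} with $v=\sigma\cdot q$. Since
\[
2aZ^2-2|\sigma|Z\|q_x\|+\|q_x\|^2\ge(1-\sqrt\rho)(2aZ^2+\|q_x\|^2),
\]
we get $\tn{p_{xx}}_\mu^2+\tn{q_x}_\mu^2\le C\tn{F}_\mu^2+C|\gamma|\,\tn{q/x}_\mu^2$. This proves \eqref{e1d}, by \eqref{q0} if $\mu\neq0$ and by Hardy's inequality if $\mu=0$.

\medskip\emph{Step 3.}
By \eqref{heat}, the maps $G\mapsto G-\tau\sigma\cdot q_x$, $0\le\tau\le1$, extend to bounded operators on $\bL_0\cap\bL_\mu$. Steps 1 and 2, applied to $\tau\sigma$ with the exponents $0$ and $\mu$, bound them from below uniformly in $\tau$. By the method of continuity they are onto. So every $F\in\bL_0\cap\bL_\mu$ is a limit, in that space, of free terms for which \eqref{e1d} has been proved. The weak solutions converge too, and the theorem follows.
\end{proof}

\section{Proof of Lemma \ref{key}}

Put $\alpha=\pi/(2|\vt|)\in(\pi/2,\pi)$, $w=e^{i\alpha/2}$ and $\rho'=-\cos\alpha$. The condition $|\vt|<\Lambda(\rho)$ says exactly that $\rho'>\rho$. Define
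\[
J(x,y)=\re\,(wx+\bar wy)^{-2\vt},\qquad B(u,v)=\int_0^\infty\!\!\int_0^\infty J(x,y)u(x)v(y)\,dxdy .
\]
The kernel $J$ is symmetric, homogeneous, and smooth on the closed quadrant without the origin. It vanishes on both axes, because $\cos(\vt\alpha)=0$. Hence $|J|\le Cxy(x+y)^{-2\vt-2}$.

The substitution $v(x)=x^{\vt-1}\tilde v(\log x)$ maps $L_{1-\mu}$ isometrically onto $L^2(\R)$, and
\[
B(v,v)=\iint h(\tau-\tau')\tilde v(\tau)\tilde v(\tau')\,d\tau d\tau',\qquad h(\tau)=J(e^{\tau/2},e^{-\tau/2}).
\]
Since $|h(\tau)|\le Ce^{-(1+\vt)|\tau|}$, the form $B$ is bounded on $L_{1-\mu}$.

\medskip\emph{Step 1. The Fourier transform $\hat h$ is strictly positive.}
Let $\chi(x)=e^{-wx}$ if $\vt>0$, and $\chi(x)=e^{-wx}-1$ if $\vt<0$. Then
\begin{equation}\label{lap}
\Gamma(2\vt)J(x,y)=\re\int_0^\infty k^{2\vt-1}\chi(kx)\overline{\chi(ky)}\,dk .
\end{equation}
For $\vt>0$ this is Euler's integral. For $2\vt\in(-2,-1)$ use
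\[
\Gamma(2\vt)\zeta^{-2\vt}=\int_0^\infty k^{2\vt-1}(e^{-k\zeta}-1+k\zeta)\,dk,\qquad\re\zeta>0,
\]
at $\zeta=wx+\bar wy$, and subtract the same formula at $wx$ and at $\bar wy$, where the real part is zero. In both cases $\Gamma(2\vt)>0$.

Let $\varphi(\tau)=e^{\vt\tau}\chi(e^\tau)\in L^1(\R)$. By \eqref{lap},
\[
2\Gamma(2\vt)\,\hat h(\eta)=|\hat\varphi(\eta)|^2+|\hat\varphi(-\eta)|^2,\qquad
\hat\varphi(\eta)=\Gamma(\vt-i\eta)\,w^{-\vt+i\eta}\ne0 .
\]

\emph{Step 2. An identity.}
Let $L=\partial_x^2+\partial_y^2+2\rho'\partial_x\partial_y$. Since $w^2+\bar w^2+2\rho'=0$, we have $LJ=0$. For $u\in\cS$, apply Green's formula to $J$ and $u(x)u(y)$ in the quadrant with the disc of radius $\delta$ about the origin removed. Both functions vanish on the axes, and the arc contributes $O(\delta^{2-2\vt})$, which tends to zero. Thus $\iint J\,L(u\otimes u)=0$, that is,
\begin{equation}\label{Bid}
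-B(u,u_{xx})=\rho'B(u_x,u_x).
\end{equation}

\emph{Step 3.}
For $N>0$ let $V=(\cdot,\cdot)_{L_{1-\mu}}+NB$. By Step 1 this is an equivalent scalar product. For $u\in\cS$,
\[
-(u,u_{xx})_{L_{1-\mu}}=\|u_x\|^2_{L_{1-\mu}}-\vt(2\vt-1)\|u\|_{L_{-\mu}}^2 .
\]
Write $u=x^\vt U(\log x)$ and $v=u_x$. Then $\|u\|_{L_{-\mu}}=\|U\|_{L^2(\R)}$ and $\tilde v=U'+\vt U$. By \eqref{Bid} and Plancherel's theorem,
\[
-V(u,u_{xx})-\rho V(u_x,u_x)=\frac1{2\pi}\int_\R\Big[1-\rho-\frac{\vt(2\vt-1)}{\vt^2+\eta^2}+N(\rho'-\rho)\hat h(\eta)\Big]|\hat{\tilde v}(\eta)|^2d\eta .
\]
Outside a compact set independent of $N$, the bracket is at least $(1-\rho)/2$. On that set $\hat h$ has a positive minimum, so the same bound holds there if $N$ is large. The right side then dominates a positive multiple of $V(u_x,u_x)$. \qed

\section{The equation in the whole space}

In Sections 5--7 we have $1<r<\infty$ and $2\le s<\infty$. For $\lambda\ge0$ let $X$ be $\cH^s$ with the equivalent norm $|g|_X=|e^{\lambda t}g|_s$. Let $X(H)$ be its analogue for processes with values in a separable Hilbert space $H$. These are closed subspaces of Hilbert space valued $L^s$ spaces, so they are UMD spaces with constants depending only on $s$.

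A bounded operator $S:\cH^2(H)\to\cH^2(H')$ is called \emph{backward} if, for each stopping time $\tau\le T$, $Sg$ vanishes on $(\tau,T]$ whenever $g$ does. Backward operators form a closed linear space. The solution operators of the equations below are backward, by the energy estimate on $(\tau,T]$.

\begin{lem}\label{mult}
{\rm(a)} A backward operator $S$ maps $X(H)$ to $X(H')$ with norm at most $\sqrt{s/2}\,\|S\|$.

{\rm(b)} Let $S(\xi)$, $\xi\in\R^N\setminus\{0\}$, be a smooth family of backward operators with $|\xi|^{k}\|D_\xi^kS(\xi)\|\le1$ for $k\le N$. Then the Fourier multiplier $S$ is bounded from $L^r(\R^N;X(H))$ to $L^r(\R^N;X(H'))$, with norm at most $C(N,r,s)$.
\end{lem}

\begin{proof}
Take finitely many backward operators $S_j$ of norm at most $1$, and $g_j\in X(H)$. Put $u=\sum|S_jg_j|^2$ and $v=\sum|g_j|^2$. On $(\tau,T]$ we have $S_jg_j=S_j(1_{(\tau,T]}g_j)$, so $E\int_\tau^Tu\,dt\le E\int_\tau^Tv\,dt$. Integrating over level sets, we get $E\int_0^Twu\,dt\le E\int_0^Twv\,dt$ for every bounded, continuous, adapted, nondecreasing $w\ge0$.

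Let $A_t=\int_0^te^{2\lambda t'}u\,dt'$ and $B_t=\int_0^te^{2\lambda t'}v\,dt'$, and take $w=e^{2\lambda t}(A_t\wedge l)^{s/2-1}$. Then
\[
E(A_T\wedge l)^{s/2}\le\tfrac s2E\big[(A_T\wedge l)^{s/2-1}B_T\big].
\]
H\"older's inequality and $l\to\infty$ give $\|A_T\|_{L^{s/2}}\le\frac s2\|B_T\|_{L^{s/2}}$. This proves (a).

By the Kahane--Khintchine inequality it also shows that the backward operators of norm at most $1$ form an $R$-bounded set from $X(H)$ to $X(H')$. The operator-valued Mikhlin theorem \cite[Section 5.5]{HNVW} states that a symbol acting between UMD spaces is an $L^r$ multiplier if $\{|\xi|^kD_\xi^kS(\xi):\xi\ne0,\ k\le N\}$ is $R$-bounded. This gives (b).
\end{proof}

For an It\^o pair with zero terminal value, the map $e^{\lambda t}f\mapsto e^{\lambda t}(\lambda p,\sqrt\lambda\,q)$ is backward. By It\^o's formula its norm on $\cH^2$ is bounded by an absolute constant. So part (a) gives, for a.e.\ $x$,
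\begin{equation}\label{lam}
\lambda|p|_X+\sqrt\lambda\,|q|_X\le C(s)|f|_X .
\end{equation}
In the next theorem $\|\cdot\|$ is the norm of $L^r(\R^d;X)$ and $[\,\cdot\,]$ that of $L^r(\R^d;L^s(\Omega))$.

\begin{thm}\label{whole}
Let $a,\sigma$ satisfy Assumption \ref{a1}. There are $C,\delta_0>0$, independent of $\lambda$ and $T$, with the following properties, where $C'=Ce^{\lambda(T+1)}$.

{\rm(a)} Let $a,\sigma$ be independent of $x$, and let $m>0$. There is a linear map, independent of $r,s,\lambda$, which sends $(F,\phi)$ to an It\^o pair with drift $\cA(p,q)-m^2p+F$ and terminal value $\phi$, such that
\[
\|D^2p\|+m\|Dp\|+m^2\|p\|+\|Dq\|+m\|q\|\le C\|F\|+C'([D\phi]+m[\phi]).
\]

{\rm(b)} Let $(p,q)$ be a compactly supported It\^o pair with $\|f\|+\|D^2p\|+\|Dq\|<\infty$. Suppose that for each $(\omega,t)$ the oscillation of $a,\sigma$ on its support is at most $\delta_0$. Then
\[
\|f\|+\|D^2p\|+\|Dq\|\le C\|f-\cA(p,q)\|+C'[D\phi].
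\]
\end{thm}

\begin{proof}
The Fourier transform of the equation in (a) is the backward SDE
\[
d\hat p=-\big[-(a\xi\cdot\xi+m^2)\hat p+i\sigma^*\xi\cdot\hat q+\hat F\big]dt+\hat q\,dW_t,\qquad\hat p(T)=\hat\phi .
\]
Let $k^2=|\xi|^2+m^2$. It\^o's formula and \eqref{coer} give
\[
|k^2\hat p|_2+|k\hat q|_2\le C\big(|\hat F|_2+\|k\hat\phi\|_{L^2(\Omega)}\big).
\]
Regard $(\hat F,k\hat\phi)$ as one process on $(0,T+1]$, equal to $k\hat\phi$ after $T$. For a general process, $k\hat\phi$ is read as the conditional expectation, given $\mathscr F_T$, of its mean over $(T,T+1]$. Extend the solution by zero after $T$. Then $S(\xi):(\hat F,k\hat\phi)\mapsto(k^2\hat p,k\hat q)$ is a bounded family of backward operators.

A $\xi$-derivative of order $j\ge1$ of the coefficients produces a free term bounded by $Ck^{-j}(k^2|\hat p|+k|\hat q|)$. By induction $\|D_\xi^jS\|\le C_jk^{-j}$. Now (a) follows from Lemma \ref{mult} and the scalar multipliers $\xi/k$ and $m/k$, first for Schwartz data and then by density.

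For (b), suppose first that $a,\sigma$ do not depend on $x$. After mollification, the Fourier transform of $(p,q)$ solves the above equation with $F=f-\cA(p,q)+m^2p$. So the estimate in (a) applies, and we let $m\to0$. In general, freeze $a,\sigma$ at a point of the support and absorb the error.
\end{proof}

\begin{lem}\label{trace}
Let $r=s$, and let $w$ be a Muckenhoupt $A_r$ weight on $\R^N$. Let $(v,z)$ be a compactly supported It\^o pair on $\R^N$ with drift $\Delta v+G$. Then
\[
E\sup_{t\le T}\|Dv(t)\|_{L^r(w)}^r\le CE\|Dv(T)\|^r_{L^r(w)}+C\int|G|_r^r\,w\,dx .
\]
If the right side is finite, $Dv$ is a.s.\ continuous in $L^r(w)$.
\end{lem}

\begin{proof}
Testing with the heat kernel gives $Dv(t)=E(Y_t|\mathscr F_t)$, where
\[
Y_t=e^{(T-t)\Delta}Dv(T)+\int_0^{T-t}De^{u\Delta}G(t+u)\,du .
\]
The square function $g\mapsto(\int_0^\infty|De^{u\Delta}g|^2du)^{1/2}$ is bounded on $L^{r'}$ with any $A_{r'}$ weight \cite{Wi}. By duality,
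\[
\sup_t\|Y_t\|_{L^r(w)}\le C\|Dv(T)\|_{L^r(w)}+C\|G\|_{L^r(w;L^2(0,T))},
\]
and $Y$ is continuous because translations in time are. Doob's inequality gives the estimate. For the continuity, approximate $Y$ in $L^r(\Omega;C([0,T],L^r(w)))$ by simple random variables, and use Doob's inequality and the continuity of Brownian martingales.
\end{proof}

\section{The half space with coefficients independent of $x$}

In this section $\cD=\R^d_+=\{(x^1,y):x^1>0\}$, and the norms $\|\cdot\|_\mu$ are formed with $x^1$ in place of $\psi$ and with $X$ in place of $\cH^s$. The coefficients $a,\sigma$ are independent of $x$ and satisfy Assumption \ref{a1}. We assume $|\sigma^1|^2\le2\rho a^{11}$, where $\sigma^j$ is the $j$th row of $\sigma$. Consider
\begin{equation}\label{hs}
dp=-[\cA(p,q)+F]dt+q\,dW_t,\qquad p|_{x^1=0}=0,\quad p(T,\cdot)=0 .
\end{equation}
All constants in the estimates below are independent of $\lambda$.

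\begin{thm}\label{half}
Let $|\theta|<\Lambda(\rho)$, $x^1F\in\bH^0$ and $\|F\|_\mu<\infty$. Then the weak solution of \eqref{hs} satisfies
\begin{equation}\label{ehs}
\|D^2p\|_\mu+\|q\|_{1,\mu-1}\le C\|F\|_\mu .
\end{equation}
\end{thm}

\begin{proof}
By Hardy's inequality $\|F\|_{\bH^{-1}}\le C\|x^1F\|_{\bH^0}$. So by approximation we may assume $F\in C_0^\infty(\R^d_+;X)$. Fix $\vt$ with $\max(|\theta|,\frac12)<\vt<\Lambda(\rho)$, and put
\[
\mu_\pm=\tfrac12\pm\vt,\qquad U=(D^2p,\,Dq,\,q/x^1).
\]

\emph{Step 1. One tangential frequency.}
Let $d\ge2$ and write $x=x^1$. The Fourier transform in $y$ turns \eqref{hs} into \eqref{1d}, with coefficients $a^{11},\sigma^1$ and free term $F+L_\xi(p,q)$, where
\[
L_\xi(p,q)=2i\sum_{j\ge2}a^{1j}\xi_jp_x-\sum_{j,l\ge2}a^{jl}\xi_j\xi_lp+i\sum_{j\ge2}\xi_j\sigma^j\cdot q .
\]
We claim that for $\xi\ne0$ and $F\in\bL_0\cap\bL_{\mu_\pm}$ the weak solution of this equation satisfies
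\begin{equation}\label{xi}
\tn{(p_{xx},\,|\xi|p_x,\,|\xi|^2p,\,q_x,\,|\xi|q,\,q/x)}_{\mu_\pm}\le C\tn{F}_{\mu_\pm},
\end{equation}
with $C$ independent of $\xi$ and $T$. By Brownian scaling we may take $|\xi|=1$.

Let $v=(p,p_x,q)$ and $w=(l+x)^{\mu_\pm}$, so that $|w'|\le2w/l$. Apply It\^o's formula to $\int w^2|p|^2dx$, first making $w$ constant for large $x$. Use \eqref{coer} with $P=(p_x,i\xi p)$, and Hardy's inequality near $0$. For large $l=l(\kappa)$ the terms containing $w'$ are absorbed, and
\begin{equation}\label{en}
\tn{wv}_0\le C\tn{w\,(x\wedge1)F}_0 .
\end{equation}

Consider $\mu_-\in(-\frac12,0)$. The right side of \eqref{en} is at most $C\tn{F}_{\mu_-}$. Theorem \ref{t1d} with exponent $0$ shows that $v_x\in\bL_0$. Since $x^{2\mu_-}$ is integrable at $0$ and $H^1(0,1)\subset L^\infty(0,1)$, for each $\eps>0$
\[
\tn{v}_{\mu_-}\le\eps\tn{1_{x<1}v_x}_0+C_\eps\tn{wv}_0<\infty .
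\]
Theorem \ref{t1d} now bounds the left side of \eqref{xi} by $C\tn{F}_{\mu_-}+C\tn{v}_{\mu_-}$. As $\tn{1_{x<1}v_x}_0\le\tn{v_x}_{\mu_-}$, a small $\eps$ gives \eqref{xi}.

Consider $\mu_+\in(1,\frac32)$. Let $(p^0,q^0)$ solve \eqref{1d} with free term $1_{x<1}F$. By Theorem \ref{t1d} and Hardy's inequality,
\[
\tn{(p^0/x,\,p^0_x,\,q^0)}_{\mu_+-1}\le C\tn{F}_{\mu_+}.
\]
Take a smooth $\zeta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $(p,q)-\zeta(p^0,q^0)$ solves the equation at frequency $\xi$ with $F$ replaced by $1_{x>1}F+F'$, where $|F'|\le C1_{x<2}(|p^0|+|p^0_x|+|q^0|)$. Applying \eqref{en} to this difference gives $\tn{v}_{\mu_+}\le C\tn{F}_{\mu_+}$. Theorem \ref{t1d} then gives \eqref{xi}.

\medskip\emph{Step 2. Decay between layers.}
Let $S(\xi)$ be the solution operator of Step 1. We have
\[
S(\xi')-S(\xi)=S(\xi)(L_{\xi'}-L_\xi)S(\xi').
\]
By \eqref{xi}, $(D_\xi^jL_\xi)S(\xi)$ has norm at most $C|\xi|^{-j}$ on $\bL_{\mu_\pm}$. Hence the symbol of the map $F\mapsto U$ satisfies, up to a constant, the hypothesis of Lemma \ref{mult}(b). So this map is bounded on $L^r(\R^{d-1};X(L_{\mu_\pm}))$. For $d=1$ the same conclusion follows from Theorem \ref{t1d} and Lemma \ref{mult}(a).

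For $k\in\mathbb Z$ let $I_k=(2^k,2^{k+1})$ and
\[
N_k(g)=\Big\|\Big(2^{-k}\int_{I_k}|g|^2dx^1\Big)^{1/2}\Big\|_{L^r(\R^{d-1};X)},\qquad
n_k(g)=2^{-k/r}\|g\|_{L^r(I_k\times\R^{d-1};X)} .
\]
The norm $\|g\|_\mu$ is equivalent to the $\ell^r$ norm of the sequence $2^{k(1+\theta)}n_k(g)$. From $\sup_{I_k}|g|\le2^{-k}\int_{I_k}|g|+\int_{I_k}|D_1g|$ we get
\begin{equation}\label{nN}
N_k(g)\le n_k(g)+2^kn_k(D_1g),\qquad n_k(g)\le N_k(g)+2^kN_k(D_1g).
\end{equation}
Split $F$ into layers and use the better of the two exponents $\mu_\pm$ for each. This gives
\[
2^kN_k(U)\le C\sum_j2^{-\vt|k-j|}\,2^jN_j(F).
\]
Since $|\theta|<\vt$, Young's inequality and \eqref{nN} yield
\begin{equation}\label{layers}
\big\|\big(2^{k(1+\theta)}N_k(U)\big)_k\big\|_{\ell^r}\le C\|F\|_{1,\mu}.
\end{equation}
This holds for all compactly supported $F\in\bH^0$ for which the right side is finite.

\medskip\emph{Step 3. An interior estimate.}
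Tile the $k$th layer by cubes $Q$ of side $R=2^{k-3}$. Let $\zeta_Q$ be a standard cutoff, equal to $1$ on $Q$ and supported in $2Q$. Write $\|\cdot\|_Q$ for the norm of $L^r(Q;X)$. Let $\Pi$ be the $L^2(2Q)$ projection onto affine functions of $x$, and $\tilde g=g-\Pi g$. If $(p,q)$ has drift $f=\cA(p,q)+F$, then $\zeta_Q(\tilde p,\tilde q)$ has drift $\cA(\zeta_Q\tilde p,\zeta_Q\tilde q)+F_Q$, where
\begin{equation}\label{loc}
F_Q=\zeta_Q\big(F-\Pi f+\sigma^{ik}D_i\Pi q^k\big)-2a^{ij}D_i\zeta_QD_j\tilde p-a^{ij}D_{ij}\zeta_Q\,\tilde p-\sigma^{ik}D_i\zeta_Q\,\tilde q^k .
\end{equation}
Let $\langle g\rangle(y)$ be the mean of $|g|$ over the $x^1$-side of the cube under consideration. Compare a function $v$ first with its mean in $x^1$, and then use Poincar\'e's inequality in $y$. This gives
\[
\|v-v_{2Q}\|_{2Q}\le CR\,\|\langle Dv\rangle\|_{2Q},
\]
where $v_{2Q}$ is the mean over $2Q$. Apply this to $v=Dp$ and $v=q$. Since $\Pi$ reproduces affine functions and has kernel bounded by $CR^{-d}$, we obtain $\|F_Q\|_{2Q}\le C\|F\|_{2Q}+C\|\langle U\rangle\|_{2Q}$. Theorem \ref{whole}(b), applied to mollifications of $(p,q)$, now gives
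\[
\|D^2p\|_Q+\|Dq\|_Q\le C\|F\|_{3Q}+C\|\langle U\rangle\|_{3Q}.
\]
Sum the $r$th powers over the layer, and use \eqref{nN} for $q$. The result is
\[
n_k(U)\le C\sum_{|j-k|\le1}\big(n_j(F)+N_j(U)\big).
\]
With \eqref{layers} this proves
\begin{equation}\label{loss}
\|U\|_\mu\le C\|F\|_{1,\mu}.
\end{equation}

\emph{Step 4. Removing the extra derivative.}
Let $(p_Q,q_Q)$ be given by Theorem \ref{whole}(a) with data $(1_QF,0)$ and $m=1/R$. The finite sum $(p',q')=\sum\zeta_Q(p_Q,q_Q)$ satisfies \eqref{ehs}. It is the weak solution of \eqref{hs} with free term $F-F'$, where
\[
F'=\sum_Q\big[R^{-2}\zeta_Qp_Q+\cA(\zeta_Qp_Q,\zeta_Qq_Q)-\zeta_Q\cA(p_Q,q_Q)\big].
\]
Only $p_Q,Dp_Q,q_Q$ occur in $F'$. So $F'\in\bH^0$ and $\|F'\|_{1,\mu}\le C\|F\|_\mu$, by Theorem \ref{whole}(a). It remains to apply \eqref{loss} to $(p-p',q-q')$.
\end{proof}

For an It\^o pair $\bv=(p,q)$ with drift $f$, set
\[
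\cN(\bv)=\|f\|_\mu+\|D^2p\|_\mu+\|q\|_{1,\mu-1}+\|p\|_{1,\mu+\beta-2}.
\]
We write $\cN_B$ when the integrals are restricted to a set $B$.

\begin{cor}\label{model}
Let $|\theta|<\Lambda(\rho)$, $0<\theta+\beta<1$ and $\lambda\ge1$.

{\rm(a)} There is a linear map sending each $F$ with $\|F\|_\mu<\infty$ to a solution $\bv$ of \eqref{hs} with $\cN_{\{x^1<1\}}(\bv)\le C\|F\|_\mu$.

{\rm(b)} If an It\^o pair $\bv$ has zero terminal value, vanishes for $|x|\ge1$, and has $\cN(\bv)<\infty$, then $\cN(\bv)\le C\|f-\cA\bv\|_\mu$.
\end{cor}

\begin{proof}
Suppose that $p$ has zero trace, $\beta'\ge0$ and $0<\theta+\beta'<1$. Two applications of Hardy's inequality give, with the left side taken over $\{x^1<1\}$,
\begin{equation}\label{hardy}
\|p\|_{1,\mu+\beta'-2}\le C\|D^2p\|_\mu+C\|p\|_\mu .
\end{equation}
Together with \eqref{lam}, Theorem \ref{half} and density, this proves (a). For (b) it suffices in the same way to approximate $\bv$ in $\cN$ by weak solutions with $x^1F\in\bH^0$.

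If $\theta>0$, then \eqref{hardy} with $\beta'=0$ allows us to cut $\bv$ off near the boundary. We then mollify.

If $\theta\le0$, use \eqref{hardy} with $\theta+\beta'=\frac14$. Let $\eta$ be a mollifying kernel, and put
\[
\bv^\eps(x^1,y)=\int\bv(e^{\eps\tau}x^1,y+\eps y')\,\eta(\tau,y')\,d\tau dy' .
\]
Then $\bv^\eps\to\bv$ in $\cN$. H\"older's inequality gives
\[
|Dp^\eps|_X+|p^\eps/x^1|_X\le C_\eps(x^1)^{-1/4},\qquad
|q^\eps|_X+x^1|f^\eps-\cA\bv^\eps|_X\le C_\eps(x^1)^{-\theta}.
\]
So $\bv^\eps$ is a weak solution of the required kind.
\end{proof}

\section{Proof of Theorem \ref{main}}

The norms $\|\cdot\|_\mu$ and $\cN$ now refer to $\cD$ and $\psi$. In Step 1 they are formed with $X$.

\medskip\emph{Step 1. The case $n=0$, $\phi=0$.}
Let $\mathfrak S$ be the Banach space of It\^o pairs with zero terminal value and finite $\cN$. Define
\[
\cL\bv=f-\cA\bv-b^iD_ip+cp-\nu^kq^k .
\]
By Assumption \ref{a3}, $\cL$ is bounded from $\mathfrak S$ to $\{F:\|F\|_\mu<\infty\}$. We show that it is invertible.

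Near a boundary point we use a regularized flattening, in the spirit of \cite{KK}. With $h$ from Assumption \ref{a2} and a mollifying kernel $\eta$, let
\[
\Phi(x^1,y)=\Big(x^1+\int h(y+x^1y')\eta(y')\,dy',\ y\Big),\qquad x^1\ge0 .
\]
Then $|D\Phi-I|\le C\varpi(2|x|)$ and $|D^2\Phi|\le C\varpi(x^1)(x^1)^{\beta-1}$. Hence $\Phi$ is a bi-Lipschitz map of a small half ball onto a relative neighbourhood of the point in $\bar\cD$. Moreover $\psi\circ\Phi$ is comparable to $x^1$, and composition with $\Phi$ changes $\cN$ by at most a constant factor.

For small $\delta$, cover $\bar\cD$ by balls $B_i$ of radius comparable to $\delta$, with overlap bounded in terms of $d$. Each ball is either centred on $\partial\cD$ or has its double contained in $\cD$. Take a partition of unity $\chi_i$, and cutoffs $\zeta_i$ equal to $1$ on $\operatorname{supp}\chi_i$, all supported in $\frac12B_i$ and with uniformly bounded derivatives.

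For a boundary ball, let $\cL_i$ be the operator $f-\cA\bv$ in the half space, with $a,\sigma$ frozen at the centre, carried over by $\Phi$. For an interior ball, let $\cL_i\bv=f-\cA\bv+p$ with frozen coefficients. By Corollary \ref{model}, Theorem \ref{whole} and \eqref{lam}, the following hold for $\lambda\ge\lambda(\delta)$, with $C$ independent of $\delta,\lambda,i$.
\begin{enumerate}
\item[(A)] $\cN(\bv)\le C\|\cL_i\bv\|_\mu$ for $\bv\in\mathfrak S$ supported in $B_i$.
\item[(B)] For $F$ supported in $B_i$ there is a pair $S_iF$ on $B_i\cap\cD$, linear in $F$ and with zero terminal value, such that $\cL_iS_iF=F$ and $\cN_{B_i}(S_iF)\le C\|F\|_\mu$.
\end{enumerate}
For $\chi=\chi_i$ or $\zeta_i$ we have the pointwise bound
\begin{align*}
&|\cL(\chi\bv)-\chi\cL_i\bv|+|\cL_i(\chi\bv)-\chi\cL\bv|\\
&\qquad\le C\varpi(C\delta)(|D^2p|+|Dq|)+C_\delta\varpi_1(\psi)\big(\psi^{\beta-2}|p|+\psi^{\beta-1}|Dp|+\psi^{-1}|q|\big),
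\end{align*}
where $\varpi_1(t)=\varpi(Ct)+t^{1-\beta}$. Consider the norm $\|\cdot\|_\mu$ of the last term over $\frac12B_i$. On $\{\psi<\tau\}$ it is at most $C_\delta\varpi_1(\tau)\cN_{B_i}(\bv)$. On $\{\psi\ge\tau\}$ it is at most $C_{\delta,\tau}\lambda^{-1/2}\cN_{B_i}(\bv)$, by \eqref{lam} and the interpolation inequality for $Dp$.

Given $\eps>0$, choose $\delta$, then $\tau$, then $\lambda$, so that both differences have norm at most $\eps\cN_{B_i}(\bv)$. Apply (A) to $\chi_i\bv$, and sum $r$th powers. Do the same with (B). We obtain
\[
\cN(\bv)\le C\|\cL\bv\|_\mu+C\eps\cN(\bv),\qquad
\Big\|\cL\sum_i\zeta_iS_i(\chi_iF)-F\Big\|_\mu\le C\eps\|F\|_\mu .
\]
For small $\eps$ the first inequality gives uniqueness and the estimate, and the second gives existence. From now on we use the equivalent norms with $\lambda=0$.

\medskip\emph{Step 2. Terminal values.}
Decompose $\cD$ into Whitney cubes $Q$ whose sides $R$ are comparable to $\psi$ on $3Q\subset\cD$. Take them so small that $a,\sigma$ oscillate by at most $\delta_0$ on $3Q$. Let $\chi_Q$ be a corresponding partition of unity, and let $\zeta_Q$ be cutoffs supported in $2Q$ and equal to $1$ on $Q\cup\operatorname{supp}\chi_Q$.

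Let $\bv_Q$ be given by Theorem \ref{whole}(a) for the Laplacian, with $m=1/R$ and data $(0,\chi_Q\phi)$. Then $\sum\zeta_Q\bv_Q$ has terminal value $\phi$, and $\cN(\sum\zeta_Q\bv_Q)\le C[\phi]_{1,\mu-1}$. Subtracting it reduces the case $n=0$ to Step 1.

\medskip\emph{Step 3. Higher derivatives.}
Suppose that \eqref{est} holds with $k-1$ in place of $n$ on the left, where $1\le k\le n$. By Assumptions \ref{a3} and \ref{a4}, the function $G=F+b^iD_ip-cp+\nu\cdot q$ satisfies $\|G\|_{k,\mu}\le CM$.

For each cube let $(P,Z)=\zeta_Q(p-\Pi p,q-\Pi q)$. Its drift is $\cA(P,Z)+F_Q$, with $F_Q$ given by \eqref{loc} with $G$ in place of $F$. In the notation of Theorem \ref{whole}, put
\[
M_Q=\sum_{j\le k}R^j\big(\|D^jF_Q\|+[D^{j+1}P(T)]\big)+\sum_{j<k}R^j\big(\|D^{j+2}P\|+\|D^{j+1}Z\|\big).
\]
Poincar\'e's inequality and the induction hypothesis give $\sum_QR^{\mu r}M_Q^r\le CM^r$.

Apply Theorem \ref{whole}(b) to difference quotients of $D^{k-1}(P,Z)$. The terms in which a derivative or difference quotient falls on $a$ or $\sigma$ are bounded by $CR^{-k}M_Q$, by Assumption \ref{a4}. Hence
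\[
\|D^{k+2}P\|+\|D^{k+1}Z\|\le CR^{-k}M_Q ,
\]
and the drift of $D^k(P,Z)$ obeys the same bound. On $Q$ these derivatives equal $D^{k+2}p$ and $D^{k+1}q$. Summing over $Q$ completes the induction and proves \eqref{est}.

\medskip\emph{Step 4. Continuity in time.}
Let $r=s$. Apply Lemma \ref{trace} with $w=1$ to the pairs $D^k(P,Z)$ of Step 3, and sum over $Q$. This gives \eqref{sup} and the continuity for derivatives of order $2,\dots,n+1$.

For orders $0$ and $1$ we use the pairs $\chi_i(p,q)$ of Step 1. For interior balls, Lemma \ref{trace} and Poincar\'e's inequality suffice. For a boundary ball, flatten the boundary and call the resulting pair $(p,q)$ again. On $\R^3\times\R^{d-1}$ put
\[
v(\mathbf x,y)=p(|\mathbf x|,y)/|\mathbf x|,\qquad w=|\mathbf x|^{\mu r+r-2}.
\]
Since $|\theta|<1$, $w$ is an $A_r$ weight. The drift of $v$ is $\Delta v+G$, where $G=(f-\Delta p)/x^1$ at $x^1=|\mathbf x|$. No term supported on $\{\mathbf x=0\}$ appears, because $|p|/x^1+|Dp|$ is integrable on the half space, as $\theta+\beta<1$. Lemma \ref{trace} therefore gives
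\[
E\sup_t\|(x^1)^{\mu+1}D(p/x^1)\|_{L^r}^r\le C\big(\cN(p,q)+[p(T)]_{1,\mu-1}\big)^r ,
\]
together with continuity in that norm. As $\mu>-1/r$, Hardy's inequality shows that this norm controls $(x^1)^{\mu-1}p$ and $(x^1)^\mu Dp$ in $L^r$. Summing over $i$ finishes the proof. \qed

\section{Proof of Theorem \ref{sharp}}

Use the coordinates of Assumption \ref{a2} at $z$. In this section $\rho=\rho_z$, $\Lambda=\Lambda(\rho_z)$, $a_0=a^{11}(z)$ and $\sigma_0=\sqrt{2\rho a_0}$. After rotating $W$ we may assume that the first row of $\sigma(z)$ is $(\sigma_0,0,\dots,0)$.

Fix a nonzero $g\in C_0^\infty(1,2)$ with $g\ge0$. For a deterministic indicator function $\ell(t)$, let $u$ be the weak solution on $\R_+$ of
\begin{equation}\label{fw}
du=a_0u_{xx}dt+(\ell g-\sigma_0u_x)\,dW_t^1,\qquad u(t,0)=0,\quad u(0,\cdot)=0 .
\end{equation}
Note that $Eu=0$.

\medskip\emph{Step 1. Reduction to the half line.}
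We show that for every $T'>0$ and every elementary $F$ on $(0,T')\times\R_+$,
\begin{equation}\label{red}
E\int_0^{T'}\!\!\int uF\,dxdt\le C\|\ell\|_{L^2}\sum_{j\le n}\|x^{\mu+j}D^jF\|_{L^r(\R_+;\cH^s)},
\end{equation}
with $C$ independent of $T'$ and $\ell$.

Let $(p,q)$ solve \eqref{1d} on $(0,T')$ with the frozen coefficients. By It\^o's formula the left side of \eqref{red} equals $I:=E\iint\ell gq^1$. By Theorem \ref{half}, $xp_{xx}$ and $xq_x$ belong to $\bL_0$, as do $p/x$, $p_x$ and $q$. So, given $\eta>0$, we can cut $(p,q)$ off near $0$ and $\infty$, without changing it on $(1,2)$. The new pair $(p',q')$ has free term $F+e$ with $\tn{e}_1\le\eta$.

Construct these objects from the Wiener process $\eps^{-1}W_{\eps^2t}$. Take $\chi\in C_0^\infty(\R^{d-1})$ with $\int\chi^2=1$; it is omitted if $d=1$. For a function $v(t,x^1)$, extended by zero after $T'$, write
\[
v^\eps(t,x)=v(t/\eps^2,x^1/\eps)\,\chi(y/(\eps R)).
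\]
Put $V=\eps^{d+2}R^{d-1}$. For fixed $\eta,R$ and small $\eps$, the pair $\bv=((p')^\eps,\eps^{-1}(q')^\eps)$ is supported in $[0,T)\times\cD$, and $\psi/x^1\to1$ on its support as $\eps\to0$. By Assumption \ref{a3},
\[
\|\psi(\cL\bv-\eps^{-2}F^\eps)\|_{\bH^0}\le\eps^{-1}V^{1/2}\Theta,\qquad\Theta=C\eta+C_\eta/R+o(1).
\]
The three terms of $\Theta$ come from $e$, from the tangential derivatives, and from the variable and lower order coefficients.

Let $(\bar p,\bar q)$ be the $L^2$ solution with free term $\eps^{-2}F^\eps$. By Theorem \ref{main}, $\|\bar q-\eps^{-1}(q')^\eps\|_{\bH^0}\le C\eps^{-1}V^{1/2}\Theta$. Hence
\[
E\iint(\ell g)^\eps\bar q^1\,dxdt=\eps^{-1}V\,(I+O(\Theta)).
\]
By \eqref{hyp} and H\"older's inequality, the left side is at most
\[
C\|\psi^{1-\mu}(\ell g)^\eps\|_{L^{r'}(\cD;L^2(0,T))}\,\|\eps^{-2}F^\eps\|_{n,\mu}.
\]
For $R\ge1$ and small $\eps$, scaling bounds this by $\eps^{-1}V$ times the sum of the right side of \eqref{red} and $O(1/R)$. Let $\eps\to0$, then $R\to\infty$, then $\eta\to0$. This proves \eqref{red}.

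\medskip\emph{Step 2. Second moments.}
Take $\ell=1_{(0,1]}$, and let $|\cdot|_s$ now refer to the time interval $(0,\infty)$. Put
\[
g_k(x)=2^{-k}g(2^{-k}x),\qquad u_k(t)=\int u(t,x)g_k(x)\,dx,\qquad k\in\mathbb Z .
\]
For a finite sum $F=\sum g_kh_k$, with $h_k$ bounded, predictable and supported in $(0,T')$, \eqref{red} reads
\begin{equation}\label{seq}
\sum_kE\int u_kh_k\,dt\le C\big\|(2^{k\theta}|h_k|_s)_k\big\|_{\ell^r}.
\end{equation}

The function $m(t,x,y)=Eu(t,x)u(t,y)$ is locally square integrable in $t$ with values in $H_0^1$ of the quadrant. By It\^o's formula and $Eu=0$, it is the weak solution of
\[
m_t=a_0(m_{xx}+m_{yy}+2\rho m_{xy})+\ell\,g\otimes g,\qquad m(0)=0 .
\]
So $\int_0^\infty m\,dt$ is the Green potential of $g\otimes g$.

Let $\alpha=\arccos(-\rho)$. The variable $\zeta=e^{i\alpha/2}x+e^{-i\alpha/2}y$ turns the operator into a multiple of the Laplacian, and the quadrant into the sector $|\arg\zeta|<\alpha/2$. The map $Z=\zeta^{2\Lambda}$ sends this sector conformally onto the right half plane, whose Green function is
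\[
\frac1{4\pi}\log\Big(1+\frac{4\re Z\,\re Z'}{|Z-Z'|^2}\Big).
\]
It follows that $\int_0^\infty m\,dt\ge c\min(x,1/x)^{2\Lambda}$ for $\frac12\le x/y\le2$. Therefore
\begin{equation}\label{low}
|u_k|_2\ge c\,2^{-\Lambda|k|},\qquad k\in\mathbb Z .
\end{equation}

\emph{Step 3. Proof of \rm(i).}
We first replace $|h_k|_s$ by $|h_k|_2$ in \eqref{seq}. Let $T'\ge1$. Repeat $\ell$ and the $h_k$ on $N$ consecutive intervals of length $T'$, building each copy from the increments of $W$ on its own interval. Call the results $\ell^N$ and $h_k^N$.

On each interval, the solution of \eqref{fw} with $\ell^N$ is a copy of $u$ plus the homogeneous evolution of its value at the left endpoint. That value has mean zero and is independent of the later increments, so it contributes nothing to the left side of \eqref{red}. Thus
\[
N\sum_kE\int u_kh_k\,dt\le CN^{1/2}\big\|(2^{k\theta}|h^N_k|_s)_k\big\|_{\ell^r}.
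\]
By the law of large numbers and bounded convergence, $N^{-1/2}|h_k^N|_s\to|h_k|_2$. So \eqref{seq} holds with $s=2$. By duality, $\sum_k(2^{-k\theta}|u_k|_2)^{r'}<\infty$. In view of \eqref{low}, this forces $|\theta|<\Lambda$.

\medskip\emph{Step 4. Proof of \rm(ii).}
Let $A_t=\int_0^tu_k^2\,dt'$. Use in \eqref{seq} bounded truncations of $h_k=u_kA_t^{s'/2-1}1_{A_t\le N}$, and let $N,T'\to\infty$. This gives
\begin{equation}\label{up}
|u_k|_{s'}\le C2^{k\theta}.
\end{equation}

We also need a first moment bound. Weak solutions of the homogeneous equation that are ordered initially and on the boundary remain ordered \cite{Kr07}. Compare $\pm u$ with the Dirichlet solution started from $|u(1)|$. Its mean solves the heat equation, and $E|u(1,x)|$ has a Gaussian tail. Hence
\[
E\|u(t)\|_{L^1(\R_+)}\le Ct^{-1/2},\qquad t\ge2 .
\]
Next compare $\pm u$ with the solution on the whole line started from $|u(t)|$. That solution is a random translate of a heat flow with diffusivity $(1-\rho)a_0$. Hence $|u(t',x)|\le Ct^{-1/2}\|u(t)\|_{L^1}$ for $t'\ge2t$. It follows that $|1_{(2t,4t]}u_k|_1\le Ct^{-1/2}$ for $t\ge2$.

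Fix $\eps\in(0,1)$. For large $k$ let $t_k=4^{(1-\eps)k}$ and $v_k=1_{(t_k,\infty)}u_k$. Summing over dyadic time intervals gives $|v_k|_1\le C2^{-(1-\eps)k}$. The Gaussian upper bound for $m$ gives $|u_k-v_k|_2^2\le Ct_k\exp(-c4^{\eps k})$. So \eqref{low} also holds for $v_k$ when $k$ is large. By H\"older's inequality and \eqref{up},
\[
c\,2^{-\Lambda k}\le|v_k|_2\le|v_k|_1^{1-s/2}\,|v_k|_{s'}^{s/2}\le C\,2^{-(1-\eps)(1-s/2)k+\theta sk/2}.
\]
Let $k\to\infty$ and then $\eps\to0$. We obtain $\theta\ge-1+\frac2s(1-\Lambda)$. \qed

\end{document}
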